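\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}

\title{Online Arboricity below the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partitioning the edges of a graph into few forests is a basic problem of matroid optimization. In its online version, the edges arrive in adversarial order and each must be assigned to a forest immediately. The first-fit algorithm is $\Theta(\log n)$-competitive on $n$-vertex graphs. We show that the right answer is roughly the square root of this. We give a randomized polynomial-time algorithm that is $O(\sqrt{\log n})$-competitive and needs no advance information. We also prove that every randomized algorithm has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$, even on graphs of arboricity two. Our algorithm uses a blocking rule resembling one that D\"utting, Paes Leme, P\'al and Patel introduced for the graphic matroid secretary problem. The same two bounds hold for online contention resolution on graphic matroids when the fractional point is revealed online. In particular, the constant guarantee known for random order does not extend to adversarial order.
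\end{abstract}

\section{Introduction}

The \emph{arboricity} of a graph is the least number of forests that cover its edges. It was characterized by Nash-Williams~\cite{NW64} in 1964, and it can be computed by Edmonds' matroid partition algorithm~\cite{Edm65}. In the \emph{online arboricity} problem, the edges of an unknown graph on $n$ vertices arrive one at a time, in an order fixed by an adversary. Each edge must receive a color when it arrives. Colors are final, and no color class may contain a cycle. The goal is to use few colors compared to the arboricity $d$ of the whole graph.

The natural algorithm is first-fit, which gives each edge the first color in which it closes no cycle. A standard argument shows that it uses $O(d\log n)$ colors, and it needs $\Omega(\log n)$ colors already on outerplanar graphs.\footnote{Start with two isolated terminals. Given a graph whose terminals first-fit connects in colors $1,\dots,i$, present two copies of it, with terminals $u,w$ and $w,v$. Then present $uw$ and $wv$, which both get color $i+1$. The new terminals are $u$ and $v$.} On the other side, a theorem of Kierstead and Konjevod~\cite{KK09} in online Ramsey theory implies that no deterministic algorithm uses a bounded number of colors on all graphs of arboricity two. To our knowledge, no $o(\log n)$-competitive algorithm was known, and nothing excluded a constant ratio for randomized algorithms. Related work maximizes the number of colored elements for a fixed palette~\cite{HJPSZ24}, allows earlier decisions to be revised~\cite{BGHKS24}, or packs spanning trees online~\cite{CCZ25}.

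The same gap appears in online rounding. Every matroid has a constant-balanced online contention resolution scheme (OCRS) if the fractional point $x$ is known in advance~\cite{FSZ21}. If $x$ is never revealed, even graphic matroids have none~\cite{FLT22}. Santiago, Sergeev and Zenklusen~\cite{SSZ23} studied the intermediate model in which each edge reveals $x_e$ when it arrives. They obtained a constant for graphic matroids, provided that the order is random or begins with a random sample. D\"utting, Paes Leme, P\'al and Patel~\cite{DPPP26} showed that in random order the endpoints of the edges are not needed. These results leave open what is possible when the whole order is adversarial. The recent resolution of the matroid secretary conjecture~\cite{Sin26,ABH26} does not answer this, since those algorithms also rely on random order or on samples.

\paragraph{Forests without a Fixed Orientation.}
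There is a good reason to expect the answer to be $\log n$. The usual way to build forests online is to charge each edge to one of its endpoints, and to give different colors to the edges charged to one vertex. But if charges are permanent, the tournament argument of Azar, Naor and Rom~\cite{ANR95} forces $\Omega(\log n)$ edges onto a single vertex. This holds for randomized algorithms, and even when the graph is a tree. A better algorithm must therefore move charges between endpoints while leaving all colors unchanged. Such a move fails when the other endpoint is already charged in that color, and the difficulty is to keep these failures from accumulating.

\subsection{Our Results and Techniques}

Our main result determines the competitive ratio of online arboricity up to a factor of $O(\sqrt{\log\log n})$.

\begin{theorem}[Informal]
There is a randomized polynomial-time $O(\sqrt{\log n})$-competitive algorithm for online arboricity. Every randomized algorithm has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$.
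\end{theorem}

The algorithm has two parts. The first has a palette of $O(d\sqrt{\log n})$ colors and gives each edge a random color in which it is not \emph{blocked}. If too many colors are blocked, the edge is \emph{spilled} to the second part, which colors it from a separate palette.

\paragraph{Dealing with Most Edges.}
It is not enough to choose a random color among those that close no cycle. Suppose that $u$ and $v$ are joined by many paths $u$--$w_i$--$v$, and that the edge $uv$ arrives last. The graph has arboricity two, but if there are enough paths, then $u$ and $v$ are likely to be connected in every color. The algorithm has to refuse some feasible choices to protect edges that it has not yet seen.

D\"utting et al.~\cite[Section 4]{DPPP26} give one way to do this. They call an edge blocked if it is spanned by the selected forest together with at most one earlier edge, even a rejected one. Thus, among all edges that join two given trees, only one representative may be selected, namely the first to arrive. They show that this keeps any two vertices disconnected with constant probability. A union bound then shows that an edge is often unblocked if its endpoints are separated by two vertices. However, the rule does not serve highly connected edges. In the example above it almost always blocks $uv$.

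Our rule has a similar form, with a different representative. Each tree has a root, and the representative for two trees is the pair formed by their roots. Roots move over time, following a deterministic hierarchy of at most $\lceil\log n\rceil$ levels. When a move fails, one vertex is \emph{frozen} in that color and never becomes a root again. The key lemma says that blocking leaves only one way for this to happen. Two adjacent edges must have the same color, and both must come from lists of size $O(d)$ that belong to the \emph{same} level. With $N$ colors, a union bound shows that a vertex freezes in a given color with probability $O(\log n\cdot d^2/N^2)$. This is a small constant when $N$ is a large multiple of $d\sqrt{\log n}$.

\paragraph{Dealing with Spilled Edges.}
When $d$ is small, the palette is too small for a union bound over all vertices, and some vertices may freeze in many colors. We show that such vertices rarely occur together. Consequently, in a fixed orientation of low out-degree, the spilled edges contain no long directed path. On such a graph even permanent charging is efficient.

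\paragraph{A Nearly Matching Lower Bound.}
Consider a random forest that contains each edge with probability $c$. In a star with $2/c$ leaves, it connects a random pair of leaves with probability $\Omega(c^2)$. We arrange stars in rounds so that these connections add up while the arboricity stays at two. After $O(1/c^2)$ rounds the forest has no room left.

\paragraph{Adversarial Order CRS for Graphic Matroids.}
With a single forest in place of a palette, the same rule gives an $\Omega(1/\sqrt{\log n})$-balanced OCRS in the model of~\cite{SSZ23} with fully adversarial order. The lower bound also carries over, so no constant is possible. The details are in Appendix~\ref{sec:crs}.

\paragraph{Ideas from Earlier Work.}
Our blocking rule resembles that of~\cite{DPPP26}. We use several known devices. The levels are the degree hierarchy of Barenboim and Elkin~\cite{BE10}, maintained dynamically as in~\cite{BHNT15}. Giving each vertex at most one edge is standard for graphic matroids (see, e.g.,~\cite{KP09}), and moving edges between endpoints is standard for dynamic orientations~\cite{BF99}. Handling rare failures in a second stage follows Beck~\cite{Beck91}. The lower bound borrows the idea of discarding vertices from~\cite{ANR95} and from the survival game of~\cite{KK09}. We prove everything we need, except that arboricity can be computed in polynomial time.

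\section{Graph Preliminaries}

\paragraph{Graphs.}
A graph $G=(V,E)$ may have parallel edges but no loops. We write $n=|V|\ge2$, and $E[S]$ for the set of edges with both endpoints in $S\subseteq V$. Logarithms are base two. Throughout, $L\ge1$ is an integer with $n\le2^L$.

\paragraph{Forests and Closure.}
The \emph{trees} of a forest $X$ are its components, including isolated vertices. For an edge set $Y$, we write $uv\in\cl(Y)$ if $Y$ connects $u$ and $v$. This is closure in the graphic matroid.

\paragraph{Arboricity and the Forest Polytope.}
The \emph{forest polytope} is the convex hull of the indicator vectors of forests. Every $x$ in it satisfies
\begin{equation}\label{eq:sparse}
x(E[S])\le |S|-1\qquad\text{for all nonempty }S\subseteq V.
\end{equation}
In particular, the edges between two fixed vertices have total weight at most $1$. If $G$ has arboricity at most $d$, then the vector with all entries $1/d$ lies in the polytope, and $|E[S]|<d|S|$ for nonempty $S$.

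\paragraph{Online Arboricity.}
The adversary is oblivious: it fixes the graph and the order before the algorithm flips any coins. An arriving edge reveals its endpoints. An algorithm is $\rho$-competitive if, on every input, the expected number of colors is at most $\rho$ times the arboricity. Until Section~\ref{sec:together} we assume that the algorithm knows $L$ and an integer upper bound $d$ on the arboricity.

\section{Levels and Edge Decomposition}\label{sec:levels}

We first build a hierarchy on the vertices that depends only on the input. We state it for edge weights $x$ in the forest polytope, which are revealed as the edges arrive. For online arboricity, take $x_e=1/d$.

\paragraph{Levels.}
Each vertex $v$ has a \emph{level} $\ell(v)$, initially $0$. An arrived edge $vu$ is an \emph{up-edge} of $v$ if $\ell(u)\ge\ell(v)$. A vertex is \emph{overloaded} if its up-edges have total weight more than $4$. After each arrival, we repeat the following until no vertex is overloaded: take an overloaded vertex of highest level, breaking ties in a fixed way, and \emph{promote} it by increasing its level by one.

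A \emph{step} is one arrival or one promotion. A \emph{moment} is a time between steps.

\begin{definition}[Level lists]
For a vertex $v$ and a level $j$, let $U(v,j)$ be the set of edges that are up-edges of $v$ at some moment when $\ell(v)=j$.
\end{definition}

\begin{lemma}\label{lem:levels}
All levels lie in $\{0,\dots,L-1\}$. At every moment the up-edges of each vertex have weight at most $5$, and $x(U(v,j))\le5$ for all $v$ and $j$.
\end{lemma}

\begin{proof}
Fix a moment and let $P_i$ be the set of vertices of level at least $i$. When a vertex of $P_{i+1}$ left level $i$, it had edges of total weight more than $4$ to vertices that are now in $P_i$. If $P_{i+1}$ is nonempty, then~\eqref{eq:sparse} gives $4|P_{i+1}|<2x(E[P_i])<2|P_i|$. Hence a nonempty $P_i$ with $i\ge1$ has $|P_i|<2^{L-i}$, and so $i<L$. In particular, the promotion loop terminates.

We prove the second claim by induction on the steps. Before an arrival no vertex is overloaded, and the arrival adds weight at most $1$. Now suppose that $w$ is promoted from level $i$. Then $w$ gains no up-edges, and the only vertices that can gain any are those of level $i+1$. They were not overloaded, by the choice of $w$. Each gains only its edges to $w$, which weigh at most $1$.

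Finally, while $v$ stays at level $j$, its set of up-edges can only grow. So a nonempty $U(v,j)$ equals the set of up-edges of $v$ at its last moment on level $j$.
\end{proof}

For $x_e=1/d$, the lemma gives $|U(v,j)|\le5d$. The lists $U(v,j)$ are used only in the analysis. They are not random.

\paragraph{Edge Decomposition.}
Every edge is first offered to Algorithm~\ref{alg:main}, which either colors it or spills it. We write $H$ for the random graph of spilled edges. Algorithm~\ref{alg:spill} colors $H$ with separate colors. The levels of Algorithm~\ref{alg:main} are computed from all edges, including the spilled ones.

\section{Dealing with Most Edges}\label{sec:most}

We first describe how to maintain a single forest $X$, and then run one copy for each color.

\subsection{Blocked Edges via Ownership}

Each edge of $X$ is \emph{owned} by one of its endpoints, and each vertex owns at most one edge of $X$. A vertex that owns none is \emph{free}. A tree on $q$ vertices has $q-1$ edges, so it has exactly one free vertex. This vertex is its root.

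\begin{definition}[Blocked edge]\label{def:blocked}
An arriving edge $uv$ is \emph{blocked} in $X$ if either
\begin{itemize}
\item $uv\in\cl(X)$; or
\item there is a pair of free vertices $\{u',v'\}\ne\{u,v\}$ with $uv\in\cl(X\cup\{u'v'\})$.
\end{itemize}
\end{definition}

This is the definition of~\cite{DPPP26}, with pairs of free vertices in place of previously seen edges. It has a simple local form.

\begin{lemma}\label{lem:blocked}
An edge $uv$ is unblocked if and only if $u$ and $v$ are both free. Adding an unblocked edge keeps $X$ a forest.
\end{lemma}

\begin{proof}
If $u$ and $v$ lie in the same tree, then $uv$ is blocked and at most one of them is free. Otherwise $X\cup\{uv\}$ is a forest. In this case exactly one pair of free vertices has $uv\in\cl(X\cup\{u'v'\})$, namely the roots of the two trees. So $uv$ is unblocked exactly when this pair is $\{u,v\}$.
\end{proof}

A vertex that owns an edge either \emph{holds} it or is \emph{frozen}. We add only unblocked edges to $X$, and we update ownership by two rules. Each rule is applied as part of the step that triggers it (see Figure~\ref{fig:rules}).
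\begin{enumerate}
\item[(R1)] When an edge is added to $X$, its endpoint of lower level holds it. Ties are broken arbitrarily.
\item[(R2)] Suppose that $v$ holds $e=vu$ and is promoted from level $\ell(u)$ to level $\ell(u)+1$. If $u$ is free, then $v$ \emph{hands over} the edge: $u$ holds $e$ and $v$ becomes free. Otherwise $v$ becomes frozen and owns $e$ for the rest of the run.
\end{enumerate}
Under these rules each vertex owns at most one edge. Moreover, \emph{a held edge is always an up-edge of its holder}. Indeed, this can fail only when the holder is promoted above the other endpoint, and then (R2) applies.

\begin{figure}[t]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,thick,fill=white,minimum size=18pt,inner sep=1pt},>=stealth]
\draw[dotted] (-0.7,0)--(11.6,0);
\draw[dotted] (-0.7,1.3)--(11.6,1.3);
\node[left] at (-0.7,0) {level $i$};
\node[left] at (-0.7,1.3) {level $i+1$};
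\node[vx] (v1) at (0,0) {$v$};
\node[vx] (u1) at (1.8,0) {$u$};
\draw[->,thick] (v1)--node[above]{$e$}(u1);
\node at (0.9,-0.8) {$v$ holds $e$};
\node[vx] (v2) at (4.2,1.3) {$v$};
\node[vx] (u2) at (5.8,0) {$u$};
\draw[->,thick] (u2)--node[above right]{$e$}(v2);
\node at (5,-0.8) {$v$ hands over $e$};
\node[vx,fill=black!25] (v3) at (8.2,1.3) {$v$};
\node[vx] (u3) at (9.6,0) {$u$};
\node[vx] (z3) at (11,1.3) {$z$};
\draw[->,thick] (v3)--node[below left]{$e$}(u3);
\draw[->,thick] (u3)--node[below right]{$e'$}(z3);
\node at (9.6,-0.8) {$v$ freezes};
\end{tikzpicture}
\caption{The state before $v$ is promoted (left) and the two outcomes of rule (R2). Each edge points away from its owner.}
\label{fig:rules}
\end{figure}

The next lemma is the heart of the analysis. It holds whichever unblocked edges are added to $X$.

\begin{lemma}\label{lem:freeze}
Suppose that $v$ is frozen and owns $e=vu$. Then there are a level $j$ and an edge $e'\in X\setminus\{e\}$ such that $e\in U(v,j)$ and $e'\in U(u,j)$.
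\end{lemma}

\begin{proof}
Let $t_2$ be the step in which $v$ froze, and let $t_0<t_2$ be the last step in which $v$ acquired $e$. Just after $t_0$, the vertex $u$ is free. If $v$ acquired $e$ by (R1), this is because $e$ was unblocked. If it acquired $e$ by (R2), this is because $u$ gave up $e$.

Just before $t_2$, the vertex $u$ owns some edge $e'\ne e$. It therefore acquired $e'$ in a step $t_1$ with $t_0<t_1<t_2$. Let $j$ be the level of $u$ just after $t_1$. At that moment $u$ holds $e'$, so $e'\in U(u,j)$.

At every moment between $t_0$ and $t_2$, the edge $e$ is held by $v$ and is an up-edge of $v$. Hence $\ell(v)\le j$ just after $t_1$. Just before $t_2$ we have $\ell(v)=\ell(u)\ge j$. Levels increase in unit steps, so $\ell(v)=j$ at some moment between $t_1$ and $t_2$. Thus $e\in U(v,j)$.
\end{proof}

The lemma relies on the second condition of Definition~\ref{def:blocked}. Without it, $v$ could attach to a vertex $u$ that froze long ago, and the two edges would not have to share a level.

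\subsection{Algorithm Description}

Algorithm~\ref{alg:main} maintains $N=\lceil200\,d\sqrt L\,\rceil$ forests. They share the levels, but each has its own ownership.

\begin{algorithm}[ht]
\caption{Coloring with Blocking}\label{alg:main}
\begin{algorithmic}[1]
\Require $d$, $L$, and a stream of edges.
\State Let $X_1,\dots,X_N\gets\emptyset$.
\For{each arriving edge $e$}
  \State Let $A$ be the set of colors $a$ such that $e$ is unblocked in $X_a$.
  \If{$|A|\ge N/2$}
    \State Choose $a\in A$ uniformly at random, add $e$ to $X_a$, and apply (R1).
  \Else
    \State Spill $e$.
  \EndIf
  \State Update the levels with $x_e=1/d$, applying (R2) in every forest at each promotion.
\EndFor
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:blocked}, every $X_a$ is a forest. We use only one property of the random choices:
\begin{equation}\label{eq:spread}
\Pr[\text{$e$ is added to $X_a$}\mid\text{the run before $e$ arrives}]\le 2/N\qquad\text{for all $e$ and $a$.}
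\end{equation}

\subsection{Bounding the Probability of Spilling}

Call a vertex \emph{bad} if it is frozen in more than $N/8$ colors at the end of the run.

\begin{lemma}\label{lem:spill-bad}
Every spilled edge has a bad endpoint.
\end{lemma}

\begin{proof}
A vertex has at most $5d$ up-edges at any moment, so it holds an edge in at most $5d\le N/8$ colors. A vertex that is not bad is therefore free in at least $3N/4$ colors at every moment. By Lemma~\ref{lem:blocked}, an edge between two such vertices is unblocked in at least $N/2$ colors.
\end{proof}

We next show that any given vertices are unlikely to be bad together. Different vertices might freeze because of the same edge $e'$. Sparsity limits how often this can happen.

\begin{lemma}\label{lem:bad}
For every fixed set $S$ of $m\ge1$ vertices,
\[
\Pr[\text{all vertices of $S$ are bad}]\le2^{-mN/40}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices outside $S$ that have more than $2d$ edges to $S$. Then $2d|T|\le|E[S\cup T]|\le d(m+|T|)$. Hence $|T|\le m$ and
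\begin{equation}\label{eq:inside}
|E[S\cup T]|\le2dm.
\end{equation}
Let $F$ be the set of edges $vu$ with $v\in S$, $u\notin S\cup T$, and $vu\in U(v,j)$ for some $j$. We call $u$ the \emph{outer endpoint} of such an edge. By Lemma~\ref{lem:levels}, $|F|\le5dLm$.

Let $\Gamma$ be the set of unordered pairs $\{e,e'\}$ of distinct edges such that $e=vu\in F$ has outer endpoint $u$, and
\begin{enumerate}
\item[(i)] $e\in U(v,j)$ and $e'\in U(u,j)$ for some $j$; or
\item[(ii)] $e'\in F$ also has outer endpoint $u$.
\end{enumerate}
There are at most $mL(5d)^2$ pairs of the first kind. Since outer endpoints are not in $T$, there are at most $2d|F|$ pairs of the second kind. Thus $|\Gamma|\le35d^2Lm$. Note that $\Gamma$ depends only on $S$ and the input.

Call an edge $f$ a \emph{repeat} if Algorithm~\ref{alg:main} gives it the same color as an earlier edge $f'$ with $\{f,f'\}\in\Gamma$. Let $Z$ be the number of repeats, and let $\gamma_f$ be the number of pairs in $\Gamma$ whose later edge is $f$. By~\eqref{eq:spread}, $f$ is a repeat with probability at most $2\gamma_f/N$, conditioned on any history. Since $d^2L\le N^2/40000$,
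\begin{equation}\label{eq:moment}
\E[2^Z]\le\prod_f\Bigl(1+\frac{2\gamma_f}{N}\Bigr)\le\exp\Bigl(\frac{70d^2Lm}{N}\Bigr)\le2^{0.003\,mN}.
\end{equation}

Now suppose that all vertices of $S$ are bad. Consider the edges that are owned by a vertex of $S$ that is frozen in the color of the edge. There are more than $mN/8$ of them. By~\eqref{eq:inside} and Lemma~\ref{lem:freeze}, at least $mN/8-2dm$ of them lie in $F$. Split these into groups according to their outer endpoint $u$ and their color $a$.

We claim that a group with $q$ edges yields at least $q/2$ repeats of color $a$ incident to $u$. If $q\ge2$, then every edge of the group except the earliest is a repeat, by (ii). If $q=1$, then Lemma~\ref{lem:freeze} gives a pair of the first kind whose two edges have color $a$ and are incident to $u$. The later of these is a repeat.

An edge has one color and two endpoints, so each repeat is counted for at most two groups. Using $d\le N/200$, we obtain
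\[
Z\ge\frac14\Bigl(\frac{mN}{8}-2dm\Bigr)\ge0.028\,mN.
\]
By~\eqref{eq:moment} and Markov's inequality, this has probability at most $2^{-0.025\,mN}$.
\end{proof}

\section{Dealing with Spilled Edges}\label{sec:spilled}

For the analysis, fix an acyclic orientation of $G$ in which every out-degree is less than $2d$. One exists because every subgraph has a vertex of degree less than $2d$: repeatedly remove such a vertex and direct its remaining edges away from it. The algorithm does not know this orientation. Let $D$ be the number of edges on a longest directed path in $H$.

\subsection{Spilled Paths Are Short}

\begin{lemma}\label{lem:depth}
With probability at least $1-2^{-3L}$, we have $D\le4\sqrt L/d$.
\end{lemma}

\begin{proof}
Let $m=\lceil2\sqrt L/d\rceil$. There are at most $n(2d)^{2m}$ directed paths on $2m$ vertices in $G$. Each contains $m$ vertex-disjoint edges. If the path lies in $H$, then each of these edges has a bad endpoint, by Lemma~\ref{lem:spill-bad}. There are $2^m$ ways to choose one endpoint from each. We have $N/40\ge5d\sqrt L$ and $8d^2\le2^{3d}$, so Lemma~\ref{lem:bad} and a union bound give
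\[
\Pr[D\ge2m-1]\le2^L(8d^2)^m\,2^{-5md\sqrt L}\le2^{L-2md\sqrt L}\le2^{-3L}.
\]
In the remaining case, $D\le2m-2\le4\sqrt L/d$.
\end{proof}

\subsection{Reduction to Permanent Ownership}

Algorithm~\ref{alg:spill} keeps a second copy of the levels, computed from the spilled edges alone. It uses one palette for each level and never hands over an edge.

\begin{algorithm}[ht]
\caption{Coloring the Spilled Edges}\label{alg:spill}
\begin{algorithmic}[1]
\Require $d$, and the stream of spilled edges.
\State For each level $j$, reserve a new palette $Q_j$ of $10d+1$ colors.
\For{each spilled edge $e=vu$, named so that $\ell(v)\le\ell(u)$ in the second copy}
  \State Give $e$ a color of $Q_{\ell(v)}$ in which $u$ and $v$ are both free.
  \State Let $v$ own $e$ permanently.
  \State Update the second copy of the levels with $x_e=1/d$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:second}
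Algorithm~\ref{alg:spill} partitions $H$ into at most $11d\cdot\min\{D+1,L\}$ forests.
\end{lemma}

\begin{proof}
All levels and lists in this proof refer to the second copy. The edges that a vertex $w$ owns in palette $Q_j$ belong to $U(w,j)$, so there are at most $5d$ of them. Hence the two endpoints of an edge exclude at most $10d$ colors, and a color is always available. Each color class is a forest by Lemma~\ref{lem:blocked}.

By Lemma~\ref{lem:levels}, at most $L$ palettes are used. It remains to show that no level exceeds $D$. We claim that a vertex that reaches level $j$ is the end of a directed path with $j$ edges in $H$. This is trivial for $j=0$. When $w$ is promoted from level $j$, it has more than $4d$ edges in $H$ to vertices of level at least $j$. Fewer than $2d$ of these are directed away from $w$, so one is directed towards $w$. By induction, its tail ends a directed path with $j$ edges. Since the orientation is acyclic, this path extends to $w$.
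\end{proof}

\section{Putting It All Together and Poly-Time Implementation}\label{sec:together}

\begin{theorem}\label{thm:main}
On every graph with at most $2^L$ vertices and arboricity at most $d$, Algorithms~\ref{alg:main} and~\ref{alg:spill} together partition the edges into forests. They use at most $256\,d\sqrt L$ colors with probability at least $1-2^{-3L}$, and at most $258\,d\sqrt L$ colors in expectation.

Moreover, there is a randomized polynomial-time $O(\sqrt{\log n})$-competitive algorithm for online arboricity that knows neither $n$ nor $d$.
\end{theorem}

\begin{proof}
On the event of Lemma~\ref{lem:depth}, Lemma~\ref{lem:second} bounds the number of colors by
\[
N+11d(D+1)\le200\,d\sqrt L+1+44\sqrt L+11d\le256\,d\sqrt L.
\]
Outside this event, Algorithm~\ref{alg:spill} still uses at most $11dL$ colors. This adds at most $11dL\cdot2^{-3L}<2d$ to the expectation.

To remove the advance knowledge, we maintain two estimates. Let $\hat d$ be the least power of two that is at least the arboricity of the edges seen so far, including the current one. Let $\hat L\ge1$ be the least power of two such that these edges touch at most $2^{\hat L}$ vertices. Whenever an estimate changes, we restart both algorithms with new colors and the new parameters, beginning with the current edge.

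The restart times depend only on the input, so the first part of the theorem applies to each phase. The quantity $\hat d\sqrt{\hat L}$ grows by a factor of at least $\sqrt2$ at each restart. Its final value is $O(d\sqrt{\log n})$, where $d$ is the true arboricity. Summing over the phases gives $O(d\sqrt{\log n})$ colors in expectation.
\end{proof}

\paragraph{Polynomial-Time Implementation.}
A new vertex starts at level $0$ and is free in every color, so the vertex set need not be known. By Lemma~\ref{lem:blocked}, the set $A$ is found by inspecting the two endpoints in each color. Each copy of the levels makes at most $nL$ promotions per phase. A promotion scans the edges at one vertex and applies (R2) once per color. The estimate $\hat d$ is computed by matroid partition~\cite{Edm65}.

\section{A Nearly Matching Lower Bound}\label{sec:lower}

We prove the lower bound for the easier task of selecting a single forest. Call an online algorithm \emph{$c$-fair} on an input if it irrevocably selects a forest $X$ and $\Pr[e\in X]\ge c$ for every edge $e$.

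\begin{theorem}\label{thm:fair}
Let $0<c\le1/2$, $k=\lceil2/c\rceil$ and $T=\lceil4/c^2\rceil$. No online algorithm is $c$-fair on all edge orders of all simple graphs that have arboricity at most two and at most $2k^T$ vertices. Consequently, an algorithm that is $c$-fair on all such inputs with at most $n$ vertices has $c=O(\sqrt{\log\log n/\log n})$.
\end{theorem}

\paragraph{The Construction.}
We define random inputs $G_0,\dots,G_T$. Each $G_t$ has an ordered \emph{core} of $2^t$ vertices. The graph $G_0$ is a single vertex, which is its core. To present $G_{t+1}$, we do the following.
\begin{enumerate}
\item Present $k$ independent, vertex-disjoint copies of $G_t$, with cores $K_1,\dots,K_k$.
\item For $i=1,\dots,2^t$, add a new \emph{center} and join it to the $i$-th vertex of each of $K_1,\dots,K_k$.
\item Choose a pair $\{a,b\}\subseteq\{1,\dots,k\}$ uniformly at random. The new core is $K_a\cup K_b$.
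\end{enumerate}
We call these operations \emph{round $t+1$}. The pair $\{a,b\}$ affects only edges that arrive later.

\begin{lemma}\label{lem:instance}
Every outcome of $G_T$ is a simple graph with arboricity at most two and at most $2k^T$ vertices.
\end{lemma}

\begin{proof}
The graph is simple by construction. The vertex counts satisfy $n_0=1$ and $n_{t+1}=kn_t+2^t$. Since $k\ge4$, we get $n_T/k^T\le1+1/(k-2)\le2$.

In each round, we \emph{retire} first the vertices of the $k-2$ cores that were not chosen, and then the centers. The final core is retired last. Direct each edge away from the endpoint that retires first. This orientation is acyclic. A center has two outgoing edges, to the two chosen cores. Any other vertex has at most one, namely its edge from the round in which it retires. Give the outgoing edges at each vertex distinct labels from $\{1,2\}$. Each label class has an acyclic orientation with out-degrees at most one, so it is a forest.
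\end{proof}

\begin{lemma}\label{lem:potential}
Suppose that an algorithm is $c$-fair on every outcome of $G_T$. Fix any copy of $G_t$ in the construction of $G_T$. Let $C$ be the number of trees of $X$ that meet its core just after the copy has been presented. Then $\E[C]\le2^t(1-tc^2/4)$.
\end{lemma}

\begin{proof}
The claim is clear for $t=0$. Consider a copy of $G_{t+1}$, and let $C_1,\dots,C_k$ be the counts for its $k$ copies of $G_t$. These counts do not change before the centers arrive. Let $M$ be the number of centers whose edges to $K_a$ and $K_b$ are both selected. We claim that
\begin{equation}\label{eq:merge}
C\le C_a+C_b-M.
\end{equation}
Before the centers arrive, exactly $C_a+C_b$ trees meet $K_a\cup K_b$. Add the $M$ selected two-edge paths one at a time. Since $X$ is a forest, each of them joins two different trees that meet $K_a\cup K_b$. Adding the other selected edges cannot increase the count. This proves~\eqref{eq:merge}.

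The pair $\{a,b\}$ is independent of the $k$ copies and of all decisions made so far. By induction, $\E[C_a+C_b]\le2^{t+1}(1-tc^2/4)$. Now fix a center, and let $Y$ be the number of its selected edges. Fairness gives $y:=\E[Y]\ge ck\ge2$. By independence and Jensen's inequality, this center contributes to $M$ with probability
\[
\frac{\E[Y(Y-1)]}{k(k-1)}\ge\frac{y(y-1)}{k^2}\ge\frac{y^2}{2k^2}\ge\frac{c^2}{2}.
\]
Thus $\E[M]\ge2^{t+1}c^2/4$, and~\eqref{eq:merge} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Suppose that such an algorithm exists. By Lemma~\ref{lem:instance}, we may apply Lemma~\ref{lem:potential}. For $t=T$ it gives $\E[C]\le0$, whereas $C\ge1$ always. This proves the first statement.

For the second, we may assume $c\le1/2$. The first statement gives $n<2k^T$, so $\log n=O(c^{-2}\log(1/c))$. If $1/c\le\log n$, this yields the claimed bound. Otherwise the bound is immediate.
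\end{proof}

\begin{theorem}\label{thm:lower}
Every randomized algorithm for online arboricity has competitive ratio $\Omega(\sqrt{\log n/\log\log n})$, even on simple graphs of arboricity at most two.
\end{theorem}

\begin{proof}
Suppose that the algorithm is $\rho$-competitive on these graphs. Number its colors in order of first use. By Markov's inequality, it uses at most $4\rho$ colors with probability at least $1/2$. Choose a color uniformly from $\{1,\dots,\lceil4\rho\rceil\}$ in advance, and select the edges that receive it. Each edge is selected with probability at least $1/(2\lceil4\rho\rceil)\ge1/(10\rho)$. Now apply Theorem~\ref{thm:fair}.
\end{proof}

\begin{remark}
Large arboricity does not help. Replace each edge by $q$ parallel copies, choose a color from $\{1,\dots,\lceil4q\rho\rceil\}$, and select an edge if one of its copies receives that color. The copies have distinct colors, so each edge is again selected with probability at least $1/(10\rho)$.
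\end{remark}

\section{Conclusion}

The logarithmic barrier for online orientation does not apply to online arboricity. Under the blocking rule, a vertex suffers lasting damage only when two edges from the same level share a color, and this reduces the ratio to $O(\sqrt{\log n})$. The lower bound is built from the same kind of two-edge collisions.

We have not closed the remaining factor of $\sqrt{\log\log n}$ between the two bounds. Our analysis also needs an oblivious adversary, and we do not know whether a deterministic algorithm can achieve ratio $o(\log n)$. Finally, our representatives are pairs of vertices, while those of~\cite{DPPP26} are defined in every matroid. It would be interesting to find a matroidal choice that beats first-fit for general matroids, or for graphic matroids given only by an independence oracle.

\appendix

\section*{AI and LLM Disclosure}
This manuscript, including its proofs, was written by an AI model.

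\section{Adversarial Order OCRS for Graphic Matroids}\label{sec:crs}

\paragraph{Adversarial Order OCRS Setting.}
An adversary fixes a graph on $n$ vertices, a point $x$ in its forest polytope, and an order of the edges. Each edge $e$ is then \emph{active} independently with probability $x_e$. The scheme knows only $n$ in advance. When $e$ arrives, the scheme learns its endpoints, the value $x_e$, and whether it is active. It must decide immediately whether to select $e$, and the selected edges must be active and form a forest. The scheme is \emph{$\alpha$-balanced} if it selects every edge $e$ with probability at least $\alpha x_e$.

\paragraph{OCRS Construction.}
Let $L=\lceil\log n\rceil$ and $p=1/(25\sqrt L)$. Maintain the levels for the weights $x$, using all arrived edges whether or not they are active. \emph{Mark} each active edge independently with probability $p$. Maintain one forest $X$ under rules (R1) and (R2), and add an arriving edge to it if the edge is marked and unblocked.

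\begin{theorem}\label{thm:crs}
This scheme is $\frac{1}{50\sqrt{\lceil\log n\rceil}}$-balanced. Every $\alpha$-balanced scheme in this setting has $\alpha=O(\sqrt{\log\log n/\log n})$.
\end{theorem}

\begin{proof}
Each edge $e$ is marked independently with probability $px_e$, and the levels do not depend on the marks. Fix a vertex $v$ and a moment. If $v$ holds an edge, then one of its current up-edges is marked. By Lemma~\ref{lem:levels}, this has probability at most $5p\le1/5$. By Lemmas~\ref{lem:freeze} and~\ref{lem:levels},
\[
\Pr[\text{$v$ is frozen}]\le\sum_{j=0}^{L-1}\ \sum_{e=vu\in U(v,j)}\ \sum_{e'\in U(u,j)\setminus\{e\}}p^2x_ex_{e'}\le L(5p)^2=\frac1{25}.
\]
So $v$ is free with probability more than $3/4$. By Lemma~\ref{lem:blocked}, an arriving edge $e$ is unblocked with probability at least $1/2$. This event depends only on earlier marks, so $e$ is selected with probability at least $px_e/2$.

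For the second statement, note that $x_e=1/2$ defines a point of the forest polytope of every graph of arboricity at most two. By simulating the activations, an $\alpha$-balanced scheme gives an $(\alpha/2)$-fair algorithm on these graphs. Theorem~\ref{thm:fair} completes the proof.
\end{proof}

\end{document}
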